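# A Black-Box Separation of Collision Resistance from Statistical Zero Knowledge

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been open whether collision-resistant hash functions can be based on the average-case hardness of statistical zero knowledge (SZK). We show that no fully black-box construction achieves this, even from a hard problem with a non-interactive proof, and however adaptive the security reduction is. As an application, we also separate collision resistance from distributional collision resistance.

## 1 Introduction

**Collision resistance.** A keyed function $H(\kappa,\cdot)\colon\{0,1\}^m\to\{0,1\}^{m-1}$ is a *collision-resistant hash* (CRH) if no efficient algorithm, given a random key, can find two inputs with the same image. Standard assumptions that yield CRH, such as the hardness of discrete logarithms or of learning with errors, also yield hard problems in SZK. We ask whether a hard problem in SZK is already enough.

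Average-case hardness of SZK gives one-way functions [Ost91] and distributional collision resistance [KY18]. Hardness of a variant of Entropy Approximation gives multi-collision resistance [BDRV18]. As Bitansky, Haitner, Komargodski and Yogev [BHKY19] point out, no construction of CRH is known.

No barrier was known either. Simon [Sim98] separated CRH from one-way permutations, and Asharov and Segev [AS16] extended this to obfuscation. Their oracles sample *random* collisions, which also breaks SZK. Bitansky and Degwekar [BD19] ruled out the converse implication, from CRH to hardness of SZK. Mao and Zhang [MZ26] recently separated CRH from multi-collision resistance, a primitive that they show does not even give distributional collision resistance in a black-box way.

**Permutation testing.** Our hard problem is a two-sided version of the permutation testing problem of [Aar12]. The input to $\mathrm{Perm}_N$ is a function $f\colon[N]\to[N]$, where $N=2^n$, that is promised to be of one of two kinds.

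- *Yes:* the image of $f$ has size at least $(1-N^{-1/20})N$.
- *No:* the image of $f$ has size at most $2N/3$.

This problem is in non-interactive SZK (NISZK). The prover sends random preimages of $n$ common random points, and the simulator outputs pairs $(f(x),x)$ for uniform $x$.

A *legal oracle* $O$ contains a function $f_{n,i}$ satisfying the promise for each $n\ge100$ and $i\in\{0,1\}^{\lceil n/100\rceil}$. The average-case task is to classify $f_{n,i}$ for a uniform $i$. Following [RTV04], a *fully black-box construction* of CRH is a pair of polynomial-time oracle algorithms:

- a hash function $H^O(1^\lambda,\kappa,\cdot)$, with any distribution of keys; and
- a randomised reduction $R$.

The requirement is as follows. Whenever $O$ is legal and an adversary $\mathrm{Adv}$ breaks $H^O$ for infinitely many $\lambda$, the algorithm $R^{O,\mathrm{Adv}}(1^n,i)$ is correct with probability $1/2+1/\mathrm{poly}(n)$ for infinitely many $n$. A fully black-box construction from an arbitrary hard problem in NISZK or SZK would in particular give such a pair.

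**Separation.** Our main result is that no such pair exists.

**Theorem 1.** *There is no fully black-box construction of CRH from the average-case hardness of $\mathrm{Perm}$. More precisely, for all $H$ and $R$ there are $\delta>0$, a legal $O$, and an adversary such that:*

1. *for infinitely many $\lambda$, the adversary finds a collision of $H^O$ for every key; and*
2. *for all large $n$, the reduction is correct with probability at most $1/2+2^{-n^\delta}$.*

The reduction may call the adversary adaptively and on keys of its own choice. The hash function, as usual for fully black-box constructions, cannot call the adversary. We leave open whether there is a single oracle relative to which SZK is hard and no CRH exists.

### 1.1 Application

**Distributional collision resistance.** A *random collision* of $f$ is a pair $(x,x')$ where $x$ is uniform and $x'$ is uniform in $f^{-1}(f(x))$. A family is *distributionally collision resistant* (dCRH) if, given a random member, no efficient algorithm can sample a random collision to within some fixed inverse-polynomial statistical distance [DI06, BHKY19]. The construction from SZK was viewed in [BHKY19] as evidence that dCRH may be weaker than CRH. We confirm this for black-box constructions.

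**Theorem 2.** *There is no fully black-box construction of CRH from dCRH.*

### 1.2 Techniques

We need a collision finder that behaves in the same way on *yes* and *no* instances. A *no* instance is a uniformly random function $g$, and here our benchmark is Simon's sampler. A *yes* instance is obtained by splitting apart all but an $N^{-1/10}$ fraction of the collisions of $g$. The finder must then imitate Simon's sampler using only the few collisions that were left planted. It must also do so without memory, since the reduction may query it in any order. The proof has three steps.

First, we show that the acceptance probability of an algorithm that calls Simon's sampler is computed, on almost all $g$, by a shallow decision tree. The tree queries the heavy positions, as in [IR89]. Replacing the calls one at a time would multiply the depth by a polynomial for each call. We avoid this with an interpolation argument that handles all the calls together.

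Second, we show that any test passed by the sampler on $g$ is passed by some collision on a *yes* instance. A second-moment calculation, in the style of the spread lemma [ALWZ21, MNSZ22], shows that the planted collisions suffice. A symmetry argument then shows that splitting the other collisions does no harm. Göös and Jain [GJ22] use a related symmetry, between planted and genuine collisions in a shuffled list, to reduce the Collision problem *to* the weak pigeonhole principle in communication complexity. There the solver does not see the shuffle, whereas our finder sees the whole circuit.

Third, the minimax theorem gives one distribution over collisions that passes the tests of all states of the reduction at once.

## 2 Split functions and collision samplers

We work with finitely many *blocks*. Block $i$ has $N_i$ *positions* and $N_i$ *values*, and different blocks are disjoint. An input maps each position to a value in its own block. We write $N=\min_iN_i$, and $g$ always denotes a uniformly random input.

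**Definition 3 (Split function).** Give each position of block $i$ a uniform *label* in $[N_i]$. *Mark* each label independently with probability $p_i=N_i^{-1/10}$. Positions with the same marked label form a *class*, and every position with an unmarked label forms a class of its own. A *split function* gives the classes distinct, uniformly random values.

If the unmarked labels were not split, this process would produce a uniform function. For a bit vector $b$, let $\mathcal D_b$ be the distribution with independent blocks that is split where $b_i=1$ and uniform elsewhere.

**Lemma 4.** *Every partial assignment $\rho$ with $|\rho|\le N/2$ satisfies*
$$\Pr_{f\sim\mathcal D_b}[\rho\subseteq f]\le e^{|\rho|^2/N}\Pr[\rho\subseteq g].$$

*Proof.* Suppose $\rho$ assigns $d$ distinct values to $r$ positions of a split block. Equal values require equal labels. So the probability for this block is at most
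$$\frac{N_i^{-(r-d)}}{N_i(N_i-1)\cdots(N_i-d+1)}\le N_i^{-r}e^{d^2/N_i}.$$
Now multiply over the blocks. ∎

Let $S$ be a large integer.

- A *circuit* $C$ is a family of decision trees of depth at most $S$, indexed by $W=\{0,1\}^m$ with $1\le m\le S$, with outputs in $\{0,1\}^{m-1}$.
- A *collision* of $C^f$ is an ordered pair $T=(w,w')$ of distinct inputs with equal outputs.
- A *finder for $f$* is a function that assigns to every circuit $C$ a collision of $C^f$.
- An *algorithm of cost $S$* is deterministic and takes at most $S$ adaptive steps. Each step is a *query* to a position or a *call* to the finder, and no call is repeated.

Theorem 1 will follow from the next statement.

**Theorem 5.** *There is a constant $c$ such that the following holds for all large $S$. Suppose that $N_i\le2^S$ for all $i$ and that $\sum_iN_i^{-1/5}\le S^{-c}$. Let $\mathcal A$ be a family of at most $2^S$ algorithms of cost $S$. Then there are numbers $(a_A)_{A\in\mathcal A}$ such that, for every $b$, there is a random pair of an input $f\sim\mathcal D_b$ and a finder $\Phi$ for $f$ with*
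$$\Pr[A^{f,\Phi}\text{ accepts}]=a_A\pm O(1/S)\qquad\text{for all }A\in\mathcal A.$$

**Conventions.** We assume the hypotheses of Theorem 5 until it is proved, and we set
$$\varepsilon=S^{-2},\qquad\Lambda=S^8.$$
We write $\mathrm{poly}$ for a quantity bounded by a fixed power of $S$. The constant $c$ is chosen last, so $\mathrm{poly}\cdot N^{-1/5}$ is smaller than any inverse polynomial that we need. In particular, Lemma 4 shows that each leaf of a decision tree of depth $\mathrm{poly}$ is at most $1+\varepsilon$ times likelier under $\mathcal D_b$ than under $g$. When we condition on a partial assignment $\rho$, the positions outside it are called *free*.

We use Talagrand's inequality [Tal95] in the following form. For an event $E$ in a finite product space, define
$$d(x,E)=\max_{\alpha\ge0,\ \|\alpha\|_2\le1}\ \min_{y\in E}\sum_{z:\,x_z\ne y_z}\alpha_z.$$
Then $\Pr[E]\cdot\Pr[d(x,E)\ge s]\le e^{-s^2/4}$.

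**The sampler.** We use a variant of Simon's oracle. Given $C$, the *sampler* picks $w$ uniformly among the inputs that have a collision under $C^g$. It then picks $w'$ uniformly among the other inputs with the same output. Let $\mu_g$ be the law of $(w,w')$. At least half of all inputs have a collision, so each marginal of $\mu_g$ is pointwise at most twice the uniform distribution.

**Lemma 6.** *If $C^g$ and $C^{g'}$ differ on a $u$ fraction of the inputs, then $\mu_g$ and $\mu_{g'}$ have statistical distance at most $12u$.*

*Proof.* Give each collision inside a fibre $F$ the weight $1/(|W|(|F|-1))$. The total weight is at least $1/2$, and normalising gives $\mu_g$. Removing an input from a fibre, or inserting one, changes the weights by at most $3/|W|$ in $\ell_1$ norm. So the weights change by at most $6u$ in all, and the statistical distance is at most $6u/(1/2)$. ∎

The next lemma says that the sampler does not help to predict values that it has not exposed.

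**Lemma 7.** *Condition on any $\rho\subseteq g$. Draw $T\sim\mu_g$, evaluate $C$ on both inputs of $T$, and then run a decision tree that may depend on $T$. Let $z$ be the $j$-th new free position that this tree reads. Let $E$ be a set of at most $k$ values, determined by what was seen before $z$. Then the probability that $z$ exists and $g(z)\in E$ is at most $8Sk/N$.*

*Proof.* For an input $w$, let $F$ be the set of inputs that collide with it. For each free position $z$, let $F_z\subseteq F$ consist of those whose evaluation avoids $z$. We take $F_z=\emptyset$ if the evaluation of $w$ reads $z$. Let $A_z\subseteq F_z$ consist of those $w'$ for which the $j$-th new position is $z$.

Neither $F_z$, nor $A_z$, nor the set $E$ associated with $w'\in A_z$, depends on $g(z)$. Since $\mu_g(w,w')\le2/(|W||F_z|)$, the probability is at most
$$\frac{2k}{N}\ \mathbb E_{g,w}\sum_{z:\,A_z\neq\emptyset}\frac{|A_z|}{|F_z|},$$
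where $w$ is uniform. Fewer than $2S$ positions are read by more than half of $F$, and each contributes at most $1$ to the sum. The other positions contribute at most $2$ in total, because the sets $A_z$ are disjoint. ∎

## 3 Decision trees for the sampler

Our goal here is to approximate algorithms that call the sampler by decision trees. A *procedure* is a randomised algorithm that makes at most $S$ calls to the sampler and $\mathrm{poly}$ many queries. We first show that, after a few positions are fixed, two runs of a procedure on the same input are almost independent.

**Lemma 8.** *Let $B$ be a procedure, let $\pi\ge1/\mathrm{poly}$, and let $\psi$ be a decision tree of depth $\mathrm{poly}$. Then $\psi$ extends to a tree of depth $\mathrm{poly}$ whose leaf $\rho$, except with probability $2^{-2\Lambda}$ over $g$, satisfies the following. Conditioned on $\rho$:*

1. *two independent runs of $B$ on the same $g$ query a common free position with probability at most $\pi$; and*
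2. *their pair of transcripts is within statistical distance $\pi$ of the pair obtained from two independent inputs, each conditioned on $\rho$.*

*Proof.* Modify $B$ so that, just before each call on a circuit $C$, it evaluates $C$ on $r=\lceil672S^3/\pi\rceil$ uniform inputs and ignores the results. We call these evaluations *scouts*. The modified procedure makes at most $K=\mathrm{poly}$ queries. Put $\sigma=\pi/(2K)$.

The tree first runs $\psi$. Then, as long as some free position is queried by $B$ with conditional probability more than $\sigma$, it reads such a position. A run of $B$ queries at most $K$ positions, so from any node the expected number of further reads is at most $K/\sigma$. By repeated use of Markov's inequality, the tree stops within $2\Lambda\lceil2K/\sigma\rceil$ further reads except with probability $2^{-2\Lambda}$. We truncate it there.

Fix a leaf $\rho$ that was not truncated. Call two transcripts *disjoint* if they query no common free position. Runs on independent inputs are disjoint except with probability $K\sigma=\pi/2$. Both conclusions therefore follow from the next claim.

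**Claim.** *Let $\mathcal P$ be any set of disjoint pairs of transcripts. Its probabilities on equal inputs and on independent inputs differ by at most $336S^3/r\le\pi/2$.*

*Proof.* Draw $g_1,g_2\supseteq\rho$ so that, independently at each free position, they share one uniform value with probability $\tau$ and otherwise have independent uniform values. Let $G(\tau)$ be the probability of $\mathcal P$ when run 1 uses $g_1$ and run 2 uses $g_2$. We bound $|G'(\tau)|$.

Fix both inputs outside a free position $z$. Let $P_1^v(h)$ and $P_2^v(h)$ be the probabilities of the transcript $h$ in the two runs when $z$ has value $v$. For independent uniform $v,v'$, the contribution of $z$ to $G'(\tau)$ is the expectation of
$$\frac12\sum_{(h_1,h_2)\in\mathcal P}\big(P_1^v-P_1^{v'}\big)(h_1)\cdot\big(P_2^v-P_2^{v'}\big)(h_2).\tag{1}$$

For each run, couple its versions with values $v$ and $v'$ step by step. Say that they *diverge* when they first query $z$ or first receive different answers to a call. Let $u_C(z)$ be the fraction of inputs of $C$ whose evaluation reads $z$; it does not depend on the value at $z$. By Lemma 6, a call on $C$ causes divergence with probability at most $12u_C(z)$.

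The quantity $|P_1^v-P_1^{v'}|(h)$ is at most the probability of diverging with first version $h$ plus the probability of diverging with second version $h$. The same holds for run 2. So the absolute value of (1) is at most twice the probability of the following event:

- both runs diverge;
- their transcripts up to divergence are disjoint; and
- at least one of them diverges at a call.

The last condition holds because disjoint transcripts cannot both query $z$.

A prefix on which no divergence has occurred is at most as likely as it is in either version. We may therefore sum over $z$ using ordinary runs on $g_1$ and $g_2$. There are two cases.

*A call and a query.* Fix one of the calls of run 1, with circuit $C$. Let $z_1,z_2,\ldots$ be the distinct free positions that run 2 queries, in order, and put $u_j=u_C(z_j)$. For the event to occur with $z=z_j$, all $r$ scouts of this call must avoid $z_1,\ldots,z_j$. One scout reads at least one of these positions with probability at least $(u_1+\cdots+u_j)/S$. The total contribution is thus at most
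$$\sum_j12u_j\,e^{-r(u_1+\cdots+u_j)/S}\le12\int_0^\infty e^{-rx/S}\,dx=\frac{12S}{r}.$$
The same bound holds with the runs exchanged.

*Two calls.* Fix a call of each run, with circuits $C$ and $C'$. Let $\theta$ be the probability that one scout of each reads a common free position. Then $\sum_zu_C(z)u_{C'}(z)\le S\theta$. The two groups of scouts are disjoint with probability at most $(1-\theta)^r$. The contribution is thus at most $144S\theta(1-\theta)^r\le144S/r$.

Summing over the calls gives $|G'(\tau)|\le2(24S^2+144S^3)/r\le336S^3/r$. This proves the claim and the lemma. ∎

**Lemma 9.** *Let $V(g)$ be the acceptance probability of an algorithm of cost $S$ whose calls are answered by the sampler. There is a decision tree $\tilde V$ of depth $\mathrm{poly}$, with outputs in $[0,1]$, such that*
$$\Pr\big[|V(g)-\tilde V(g)|>\varepsilon\big]\le3\cdot2^{-2\Lambda}.$$

*Proof.* Let $B$ run the algorithm and also evaluate each called circuit on one uniform input. Then $B$ makes at most $S^2$ queries. Apply Lemma 8 with $\pi=\varepsilon^2/(136^2S^4\Lambda)$ and the trivial tree $\psi$. At each leaf $\rho$, output a conditional median $M$ of $V$.

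Condition on a leaf that satisfies Lemma 8. For a free position $z$, let $\alpha_g(z)$ be $12$ times the expected number of queries that $B$ makes to $z$ on $g$. Coupling two runs step by step and using Lemma 6, we get
$$|V(g)-V(g')|\le\sum_{z:\,g(z)\ne g'(z)}\alpha_g(z).$$
Part 1 of Lemma 8 gives $\mathbb E\|\alpha_g\|_2^2\le144S^4\pi$.

Suppose that $E=\{V>M+\varepsilon\}$ has probability more than $2^{-2\Lambda}$. Then:

- $d(g,E)\le4\sqrt\Lambda$ with probability at least $3/4$, by Talagrand's inequality;
- $\|\alpha_g\|_2\le34S^2\sqrt\pi$ with probability at least $7/8$; and
- $V(g)\le M$ with probability at least $1/2$.

Some $g$ satisfies all three. For this $g$ there is a $g'\in E$ with $V(g')-V(g)\le136S^2\sqrt{\pi\Lambda}=\varepsilon$, a contradiction. The lower tail is symmetric. ∎

## 4 Planting collisions

We now show that whatever the sampler achieves on a uniform input, some collision achieves on a split input. The failure probability must be small enough for a union bound over all tuples of states of the reduction.

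**Lemma 10.** *Let $C$ be a circuit. Let $\psi$, and $\varphi_T$ for each pair $T$ of distinct inputs, be decision trees of depth $\mathrm{poly}$ with outputs in $[0,1]$. Suppose that, except with probability $2^{-\Lambda}$ over $g$,*
$$\mathbb E_{T\sim\mu_g}\,\varphi_T(g)\ge\psi(g)-2\varepsilon.\tag{2}$$
*Then for every $b$, except with probability $2^{-\Lambda/2}$ over $f\sim\mathcal D_b$, there is a collision $T$ of $C^f$ with $\varphi_T(f)\ge\psi(f)-4\varepsilon$.*

*Proof.* Let $B$ draw $T\sim\mu_g$, evaluate $C$ on both inputs of $T$, and run $\varphi_T$. Let $K=\mathrm{poly}$ bound its number of queries. Set
$$t=100K\Lambda,\qquad\pi=\big(\varepsilon^4/(6400\,t)\big)^2,$$
and apply Lemma 8 to $B$, $\pi$ and $\psi$.

Call a leaf *good* if it satisfies Lemma 8 and (2) fails on it with conditional probability at most $\varepsilon$. By Markov's inequality and Lemma 4, an input $f\sim\mathcal D_b$ reaches a good leaf except with probability $4\cdot2^{-\Lambda}/\varepsilon$. Fix a good leaf $\rho$. It determines the value $\psi(\rho)$. All probabilities below are conditioned on $\rho$.

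A *term* is an assignment $\theta$ to at most $K$ free positions such that:

- $\theta$ uses no value that occurs in $\rho$; and
- for some $T$, every input $f\supseteq\rho\cup\theta$ has $T$ as a collision and satisfies $\varphi_T(f)\ge\psi(\rho)-4\varepsilon$.

It suffices to show that $f$ contains a term except with probability $2^{-\Lambda}$. We may assume that the empty assignment is not a term.

Mark each value $v$ of $g$'s range independently, with probability $p_v=p_i$ when $v$ lies in block $i$. A term is *admissible* if every value that it takes more than once is marked. Let $\nu$ be the largest number of admissible terms contained in $g$ that have pairwise disjoint sets of values. Such terms also have disjoint sets of positions.

**Claim 1.** $\Pr[\nu\le t/2]\le2^{-2\Lambda}$.

*Proof.* Let $\theta_T$ be the assignment to free positions that $B$ reads when it draws $T$. Call $T$ *useful* if $\theta_T$ is a term and every free position first read by $\varphi_T$ shows a value not seen before.

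Since $\rho$ is good, $\mathbb E\,\varphi_T(g)\ge\psi(\rho)-3\varepsilon$. Hence $\varphi_T(g)\ge\psi(\rho)-4\varepsilon$ with probability at least $\varepsilon$. By the bound on the marginals of $\mu_g$ and Lemma 7, any fixed value occurs in $\theta_T$ with probability at most $\mathrm{poly}/N$. By Lemma 7 again, $\varphi_T$ meets a repeated value with probability at most $\mathrm{poly}/N$. So $T$ is useful with probability at least $\varepsilon/2$.

Say that $T$ and $T'$ *conflict* if $\theta_T$ and $\theta_{T'}$ share a value. For runs on independent inputs this has probability at most $\mathrm{poly}/N$. By Lemma 8, for runs on the same input it has probability at most $2\pi$.

Let $\mathrm{Rep}(T)$ be the set of values seen at two or more free positions during the two evaluations of $C$. For independent $T,T'\sim\mu_g$, put
$$Q=\prod_{v\in\mathrm{Rep}(T)\cap\mathrm{Rep}(T')}p_v^{-1}.$$
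We show that $\mathbb E\,Q^2\le8$.

For inputs $w,w'$, let $Q_{w,w'}$ be the product of $p_v^{-1}$ over the values seen at two or more free positions during the evaluations on $w$ and $w'$. Each value in $\mathrm{Rep}(T)\cap\mathrm{Rep}(T')$ is of this kind for one of the four pairs with $w\in T$ and $w'\in T'$. So $Q$ is at most the product of the four corresponding $Q_{w,w'}$.

Given $g$, the law of each such pair is at most $4$ times that of two independent uniform inputs. For uniform inputs, each new position of block $i$ repeats a value with probability at most $2S/N_i$. A repeat multiplies $Q_{w,w'}^8$ by at most $N_i^{4/5}$. Hence
$$\mathbb E\,Q_{w,w'}^8\le4\big(1+2SN^{-1/5}\big)^{2S}\le8,$$
and Hölder's inequality gives $\mathbb E\,Q^2\le8$.

Now define the weights
$$y_T=\mu_g(T)\cdot\mathbf 1[T\text{ is useful}]\prod_{v\in\mathrm{Rep}(T)}\frac{\mathbf 1[v\text{ is marked}]}{p_v}.$$
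If $y_T>0$, then $\theta_T$ is an admissible term. Let $Z=\sum_Ty_T$. Let $Z'$ be the sum of $y_Ty_{T'}$ over conflicting ordered pairs, including those with $T=T'$. Averaging over the marks first, and using Cauchy–Schwarz for the last bound, we get
$$\mathbb EZ\ge\varepsilon/2,\qquad\mathbb EZ^2\le\mathbb EQ\le3,\qquad\mathbb EZ'\le\sqrt{8\cdot2\pi}=4\sqrt\pi.$$

By Paley–Zygmund, $Z\ge\varepsilon/4$ with probability at least $\varepsilon^2/48$. By Markov, $Z'>\varepsilon^2/(16t)$ with probability at most $\varepsilon^2/100$. The Motzkin–Straus theorem [MS65] says that the conflict graph on the support of $y$ has an independent set of size at least $Z^2/Z'$. Therefore $\Pr[\nu\ge t]\ge\varepsilon^2/100$.

It remains to amplify this bound. The free entries of $g$ and the marks form a product space. The event $\nu\ge t$ is witnessed by at most $2Kt$ coordinates, and different terms use different coordinates. So at least $t/2$ of them must change to reach $\nu\le t/2$. Talagrand's inequality gives
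$$\Pr[\nu\le t/2]\cdot\Pr[\nu\ge t]\le e^{-t/(32K)}\le e^{-3\Lambda},$$
and the claim follows. ∎

**Claim 2.** $\Pr_{f\sim\mathcal D_b}[f\text{ contains no term}]\le2\,\mathbb E\big[2^{-\min(\nu,t)}\big]+2^{-2\Lambda}$.

*Proof.* We pass from $g$ to $f$ by splitting the unmarked classes one position at a time.

*Removing the conditioning.* Consider a split block in which $\rho$ takes $d$ values. Given all labels and marks, the probability of $\rho\subseteq f$ depends only on the labels of the positions of $\rho$ and on the marks of these labels. Condition on that information. The other labels and marks keep their original independent distributions.

The positions of $\rho$ carry at most $d$ labels. Choose exactly $d$ labels that include these, and *erase* every free position with a chosen label. Erasing cannot create a term. The remaining free positions are grouped by $N_i-d$ labels. Their classes receive distinct uniform values among the $N_i-d$ values not in $\rho$.

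Suppose we left the unmarked labels unsplit. We would then obtain exactly the distribution of $g$ and its marks, with the positions that hold a value of $\rho$ erased. No term uses those positions. So we may start from this unsplit function, which has the same distribution of $\nu$ as in Claim 1.

Condition on the uniform blocks and their marks. In each split block, condition also on the erased positions, on the marked classes with their values, and on the multiset of sizes of the unmarked classes. The function on the remaining positions is uniform among those with these class sizes that avoid the values of $\rho$ and of the marked classes. There are at least as many available values as remaining positions, and all of them count as unmarked.

We may assume that every split block has at least $N_i/10$ unmarked singletons and no class larger than $\sqrt{N_i}$. By the bounded differences inequality and a union bound, this fails with probability at most
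$$\sum_i\big(e^{-\Omega(N_i)}+2^{-\sqrt{N_i}}\big)\le2^{-2\Lambda}.$$

*One step.* In some split block, let $s\ge2$ be the largest size of an unmarked class. Replace one occurrence of $s$ in the multiset by $s-1$ and $1$. Let $M$ be the number of ordered pairs of distinct unmarked classes of sizes $s-1$ and $1$ in this block after the step. We show that, for $1\le j\le t$,
$$\Pr_{\rm after}[\nu<j]\le\Pr_{\rm before}[\nu<j]+\frac{2(tK)^2}{M}\Pr_{\rm after}[\nu<j+2].\tag{3}$$

Both distributions can be sampled as follows. Choose a uniform set $P$ of $s-1$ remaining positions and a further position $z$, and sample the function everywhere else. Let $U$ be the set of values that are still available. Before the step, $P\cup\{z\}$ receives one uniform value in $U$. After the step, $P$ and $z$ receive distinct uniform values $v,v'\in U$.

If $\nu\ge j$ already holds with $P$ and $z$ erased, there is nothing to compare. Otherwise, let $U_1$ be the set of values that achieve $\nu\ge j$ when given to $P$ with $z$ erased. Define $U_2$ in the same way for $z$ with $P$ erased.

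A family counted by $\nu$ uses an unmarked value at most once. So before the step, $\nu\ge j$ holds exactly when the common value lies in $U_1\cup U_2$. After the step, it holds whenever $v\in U_1$ or $v'\in U_2$. The loss in probability is thus at most $\Pr[v\in U_1,\ v'\in U_2]$.

On this event $\nu\le j+1$. Moreover, every family of $j$ terms counted by $\nu$ meets $P$ or $z$, while some family avoids $P$ and some family avoids $z$. A fixed function has at most $2(jK)^2$ ordered pairs of classes with this property. Indeed, one class of the pair meets a fixed family, and the other meets a fixed family that avoids the first. Given the function, the planted pair $(P,z)$ is uniform among the $M$ candidates, by symmetry. This proves (3).

*All steps.* Let
$$\Theta=\mathbb E\big[2^{-\min(\nu,t)}\big]=2^{-t}+\sum_{j=1}^t2^{-j}\Pr[\nu<j].$$
Since $\sum_{j\ge1}2^{-j}\mathbf 1[\nu<j+2]\le4\cdot2^{-\nu}$, inequality (3) gives
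$$\big(1-8(tK)^2/M\big)\,\Theta_{\rm after}\le\Theta_{\rm before}.$$

In block $i$ there are at most $N_i$ steps with $s=2$, and each has $M\ge N_i^2/200$. For each of the at most $\sqrt{N_i}$ sizes $s\ge3$, the $k$-th step at that size has $M\ge kN_i/10$. So the sum of $1/M$ over the block is $O(N_i^{-1/2}\log N_i)\le N_i^{-1/5}$. Over all blocks the sum is at most $S^{-c}$, and hence $\Theta$ at most doubles.

When no steps remain, we have the distribution of $f$ on its unerased positions. If $f$ contains no term then $\nu=0$, and $\Pr[\nu=0]\le\Theta$. ∎

By the two claims, $f$ contains no term with probability at most $2(2^{-t/2}+2^{-2\Lambda})+2^{-2\Lambda}\le2^{-\Lambda}$. This proves Lemma 10. ∎

## 5 Separation for permutation testing

We first assemble a finder from Lemmas 9 and 10, and then apply it at a sequence of input lengths.

*Proof of Theorem 5.* Add to $\mathcal A$ the complement of each algorithm. A *state* $h$ is an algorithm together with a sequence of answers to its first steps. There are at most $2^{3S^2}$ states. Write $h\circ y$ for the state reached from $h$ on the answer $y$.

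Let $V_h(g)$ be the acceptance probability when we continue from $h$ using the sampler. Let $\tilde V_h$ be the tree from Lemma 9, taken to be exact at final states. Except with probability $2^{-\Lambda}$ over $g$, all these trees are within $\varepsilon$ of their targets. For an algorithm $A$ with initial state $h_0$, set $a_A=\mathbb E\,V_{h_0}(g)$.

Let $L=4S^5$. Call $f$ *typical* if the following two conditions hold.

- **(a)** If $h$ queries $z$, then $\tilde V_{h\circ f(z)}(f)\ge\tilde V_h(f)-2\varepsilon$.
- **(b)** If $h_1,\ldots,h_L$ all call the same circuit $C$, then some collision $T$ of $C^f$ satisfies
$$\frac1L\sum_{l}\big(\tilde V_{h_l\circ T}(f)-\tilde V_{h_l}(f)\big)\ge-4\varepsilon.$$

For (a), note that $V_h(g)=V_{h\circ g(z)}(g)$ and that a failure is detected by a tree of depth $\mathrm{poly}$. By Lemma 4, each state fails with probability at most $2\cdot2^{-\Lambda}$ under $\mathcal D_b$.

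For (b), note that $V_h(g)=\mathbb E_{T\sim\mu_g}V_{h\circ T}(g)$. So Lemma 10 applies with $\psi=\frac1L\sum_l\tilde V_{h_l}$ and $\varphi_T=\frac1L\sum_l\tilde V_{h_l\circ T}$. There are at most $2^{12S^7}$ tuples, and each fails with probability at most $2^{-\Lambda/2}$. Hence $f\sim\mathcal D_b$ is typical except with probability $1/S$.

Fix a typical $f$ and a circuit $C$ that some state calls. Consider the zero-sum game in which one player picks a state $h$ that calls $C$ and the other picks a collision $T$. The second player receives $\tilde V_{h\circ T}(f)-\tilde V_h(f)\in[-1,1]$.

There are at most $2^{2S}$ collisions. By Hoeffding's inequality, as in [LY94], every mixed strategy over states can be replaced by a uniform distribution on $L$ states without raising any payoff by more than $\varepsilon$. Condition (b) and the minimax theorem now give a distribution over collisions with
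$$\mathbb E_T\,\tilde V_{h\circ T}(f)\ge\tilde V_h(f)-5\varepsilon\qquad\text{for every state }h\text{ that calls }C.$$
Draw $\Phi(C)$ from this distribution, independently for each $C$. In all remaining cases, let $\Phi(C)$ be an arbitrary collision.

Calls are never repeated, so on a typical $f$ each step lowers the expected value of $\tilde V_h(f)$ by at most $5\varepsilon$. Using Lemma 4 for the second inequality,
$$\Pr[A^{f,\Phi}\text{ accepts}]\ \ge\ \mathbb E_{f\sim\mathcal D_b}\tilde V_{h_0}(f)-5\varepsilon S-1/S\ \ge\ a_A-O(1/S).$$
The same bound for the complement of $A$ gives the matching upper bound. ∎

*Proof of Theorem 1.* Choose an integer $a\ge2$ such that $H$ runs in time $\lambda^a$ and $R$ runs in time $n^a$. Let $n_1$ be large, and set
$$n_{j+1}=n_j^{a^2}+1,\qquad\lambda_j=n_j^a,\qquad S_j=\lfloor2^{n_j/(6c)}\rfloor.$$
Functions of length $n<n_1$ are the identity. *Stage $j$* consists of the functions $f_{n,i}$ with $n_j\le n<n_{j+1}$. Viewed as blocks, they satisfy the hypotheses of Theorem 5 with $S=S_j$, because
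$$\sum_{n\ge n_j}2^{n/100+1}\,2^{-n/5}\le2^{-n_j/6}.$$

The adversary will answer only at the parameters $\lambda_j$. At parameter $\lambda_j$, the hash function cannot query a stage later than $j$. On a length in stage $j$, the reduction does not have time to write $1^{\lambda_{j+1}}$.

We build the stages in order. Given the earlier stages, let $\mathcal A_j$ consist of the following algorithms, for all $n$ in stage $j$, all $i,i'$, and all settings of the coins:

- Run $R$ on $(1^n,i)$ and on $(1^n,i')$, and output the XOR of the two answers.
- Hardwire the functions and adversary answers of earlier stages.
- Answer queries to later stages by lazily sampling uniform functions from the coins.
- Treat an adversary query $(1^{\lambda_j},\kappa)$ as a call on the circuit $H^O(1^{\lambda_j},\kappa,\cdot)$, and cache the answer.

This family has size at most $2^{S_j}$ and cost at most $S_j$. Choose the bits $b_{n,i}$ of the stage uniformly. Then draw the functions of the stage, and the adversary's answers at $\lambda_j$, from Theorem 5.

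In a split function, the expected fraction of positions with a marked label is $2^{-n/10}$. By Markov's inequality it is therefore a *yes* instance except with probability $2^{-n/20}$. A uniform function is a *no* instance except with probability $e^{-\Omega(2^n)}$. By a union bound, with probability at least $1/2$ the oracle is legal and every $b_{n,i}$ is the correct answer.

For a fixed oracle and adversary, let
$$\beta_n=\mathbb E_{i,\,\rm coins}\,(-1)^{R(1^n,i)+b_{n,i}}.$$
Expand $\beta_n^2$ as an average over two independent runs, on $i$ and $i'$. By Lemma 4, replacing the later stages by uniform functions changes its expectation by $O(1/S_j)$. By Theorem 5, the distribution of the XOR of the two answers is then independent of $b$, up to $O(1/S_j)$. When $i\ne i'$, the bit $b_{n,i}\oplus b_{n,i'}$ is uniform. So, with $\delta=1/(2a^2)$ and $n$ large,
$$\mathbb E\,\beta_n^2\le2^{-n/100}+O(1/S_j)\le2^{-3n^\delta}.$$
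By Markov's inequality and the Borel–Cantelli lemma, almost surely $|\beta_n|\le2^{-n^\delta}$ for all large $n$. Fix an outcome for which this holds, the oracle is legal, and all the bits $b_{n,i}$ are correct. ∎

## 6 Separation for distributional collision resistance

Theorem 2 follows because sampling random collisions is enough to solve $\mathrm{Perm}$.

*Proof of Theorem 2.* View a legal oracle as a hash family with keys $i$. (To make it compressing, add an input bit that is ignored.) Suppose there were a fully black-box construction of CRH from dCRH, and apply it to this family with distance parameter $1/100$. Its reduction turns any adversary that breaks the CRH into a sampler. For infinitely many $n$, the output of this sampler is within distance $1/100$ of a random collision, on average over $i$. For at least $9/10$ of the keys, the distance is then at most $1/10$.

A random collision of $f\colon[N]\to[N]$ has $x\ne x'$ with probability exactly $1-|\mathrm{Im}\,f|/N$. This is $o(1)$ on *yes* instances and at least $1/3$ on *no* instances. So we run the sampler $n$ times and answer *no* if more than $n/6$ of the pairs have $x\ne x'$. This classifies $f_{n,i}$ correctly with probability at least $9/10-o(1)$. We have obtained a fully black-box construction of CRH from the hardness of $\mathrm{Perm}$, contradicting Theorem 1. ∎
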